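# Borel summation of the effective potential of the PT symmetric $(-g\phi^4)_{1+1}$ field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the effective potential of the PT symmetric $(-g\phi^4)_{1+1}$ theory, defined by the continuum and infinite volume limit of the lattice integral in the PT Stokes wedges. We prove that its loop expansion about a background $-iB$ is Borel summable for every $B>0$, and that it is not Borel summable at $B=0$. The sum is the exact effective potential, with no instanton terms added. One explicit formula, built from the one-particle irreducible vacuum diagrams, holds for all $B>0$ at both weak and strong coupling, and at every coupling once $B$ exceeds an absolute constant. At weak and strong coupling, the value at $B=0$ is the limit of this formula.

## I. Introduction

The Hamiltonians $p^2+x^2(ix)^\varepsilon$, $\varepsilon\ge0$, have real spectra when their boundary conditions are imposed in PT symmetric wedges [1]. The field theory corresponding to $\varepsilon=2$ is the $-g\phi^4$ model. Its effective potential generates the one-particle irreducible (1PI) amplitudes at zero momentum, so one would like to compute it from Feynman diagrams.

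Shalaby [2] expanded this potential in $1+1$ dimensions to order $g^3$, using a shifted field and a shifted mass. He regarded the series as not Borel summable and resummed the available terms by a self-similar method. That procedure has no error estimate and is not tied to a functional integral.

The link between the diagrams and the PT theory has remained unsettled. Ai, Bender and Sarkar [3] conjectured that the PT free energy is the average of the two continuations of the Hermitian one. This fails in quantum mechanics [4], where Kamata reformulated it by exact WKB analysis [5]. Hatsuda and Kikuchi [6] proved an averaging formula on finite lattices, but for a contour different from the sitewise PT contour. Romatschke studied the two-dimensional model by truncated saddle expansions and by variational calculations on small lattices [7].

Borel summability is known for positive coupling [8] and for the planar wrong sign model [9]. Serone, Spada and Villadoro related it to the integration cycle being a single Lefschetz thimble [10]. Gawędzki and Kupiainen used field-dependent contours to construct a hierarchical model at negative coupling [11].

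Here we prove that an imaginary background restores Borel summability and that the sum is the PT theory itself. Two ingredients make this possible. The mass is rotated along with the coupling, which is harmless in infinite volume. The contour is then bent so that the induced $i\psi^3$ vertex stabilizes the integral where the mass and quartic terms cannot.

Section II sets up the expansion and states the theorem. Section III proves a bound uniform in both cutoffs. Section IV carries out the resummation, and Section V concludes.

## II. The perturbative effective potential

Take a square lattice torus of spacing $\epsilon$ and side $L$, with $L/\epsilon$ a power of 2. Write $\int=\epsilon^2\sum_x$ and $C_\mu=(-\nabla^2+\mu)^{-1}$. The action is

$$S=\int\Big[\tfrac12(\nabla\phi)^2+\tfrac12m^2\phi^2-\tfrac g4N_m\phi^4-J\phi\Big],\qquad G=\frac g{2\pi m^2}>0,\tag1$$

where $N_m$ is normal ordering with respect to $C_{m^2}$. Each $\phi(x)$ runs from $\infty e^{-3\pi i/4}$ to $\infty e^{-\pi i/4}$.

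Let $W_{\epsilon,L}(J)=L^{-2}\ln Z$, with $Z$ normalized by the free integral. "The limit" means $\epsilon\to0$ and $L\to\infty$ jointly, at any relative rate. If $W$ is the limit of $W_{\epsilon,L}$, the effective potential is

$$V(\varphi)=J\varphi-W(J),\qquad W'(J)=\varphi .$$

As in [2], put $\phi=-iB+\psi$ with $B\ge0$, and reorder with respect to $M^2=tm^2$. The difference $\Delta=C_{M^2}(0)-C_{m^2}(0)$ tends to $-(\ln t)/4\pi$. The quadratic vertex cancels if $M^2=m^2+3gB^2-3g\Delta$. Define

$$\hbar=\lambda^2=g/M^2,\qquad\gamma=\lambda B .$$

In the limit, the condition on $M$ becomes

$$\frac1\hbar+\frac3{4\pi}\ln\hbar=r(G)+3B^2,\qquad r(G)=\frac1{2\pi G}+\frac3{4\pi}\ln(2\pi G)>0.\tag2$$

When the right side exceeds 1 there is exactly one root with $\hbar<1$, and we always take this root. It satisfies $1/\hbar\ge r+3B^2$, so $\gamma^2<1/3$. The root is simple, so the lattice condition has a root converging to it.

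Let $\mathsf g_A$ denote the centered Gaussian density with covariance $A$. The shift gives the exact identity

$$W_{\epsilon,L}(J)=-E_1-iJB+M^2w,\tag3$$

where

$$e^{\mu L^2w}=\int d\psi\;\mathsf g_{C_\mu}(\psi)\exp\Big\{-\mu\int:i\gamma\lambda\psi^3-\tfrac14\lambda^2\psi^4-\ell\psi:\Big\}.\tag4$$

Here $\mu=M^2$, the colons refer to $C_\mu$, and

$$\ell=(J-J_B)/M^2,\qquad J_B=-iB(M^2-2gB^2).$$

The constant $E_1$ tends to the first order potential of [2],

$$E_1=\frac{m^2}{8\pi}\Big[b^2-\frac G4\big(b^4-6b^2\ln t+3\ln^2t\big)+t-1-\ln t\Big],\qquad b^2=-4\pi B^2 .$$

It follows that $V(-iB)=E_1+M^2v(\hbar,\gamma)$, where $v=-w$ is evaluated at the zero of $\partial_\ell w$.

Formally $v\sim\sum_{n\ge1}v_n(\gamma)\hbar^n$. The coefficient $v_n$ is minus the sum of the $(n+1)$-loop 1PI vacuum diagrams without self-contractions, with unit mass and interaction $i\gamma\psi^3-\psi^4/4$ [12]. For example,

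$$v_1=3\gamma^2\!\int C_1^3,\qquad v_2(0)=-\tfrac34\!\int C_1^4 .$$

These are the two $G^2$ terms of [2], before the subtractions made there. Define the Borel transform $\mathcal B_\gamma(\beta)=\sum_nv_n(\gamma)\beta^n/n!$.

**Theorem.** There is an absolute constant $y_0>1$ with the following properties.

**(a)** Let $B\ge0$ and $r(G)+3B^2>y_0$. The limit $W$ exists and is analytic in $|J-J_B|<M^2$. The equation $W'(J)=-iB$ has exactly one solution with $|J-J_B|<M^2/2$. The resulting $V(-iB)$ is real and analytic in $B$, including at $B=0$.

**(b)** For each $0<\gamma\le1$, the series $\mathcal B_\gamma$ converges near the origin and continues analytically along the positive axis with at most exponential growth. For all sufficiently small $\hbar>0$,

$$v(\hbar,\gamma)=\hbar^{-1}\int_0^\infty e^{-\beta/\hbar}\mathcal B_\gamma(\beta)\,d\beta .$$

**(c)** For every $B>0$ with $r(G)+3B^2>y_0$,

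$$\boxed{\,V(-iB)=E_1+\frac{M^2}{\hbar}\lim_{\delta\downarrow0}\int_0^\infty e^{-\beta/\hbar-\delta\beta^2}\,\mathcal B_\gamma(\beta)\,d\beta\,}\tag5$$

**(d)** At $\gamma=0$ the series is not Borel summable.

Since $r(G)\to\infty$ both as $G\to0$ and as $G\to\infty$, formula (5) covers all $B>0$ at weak and at strong coupling. It covers every $G$ when $3B^2\ge y_0$.

## III. The bent contour method

We continue the lattice integral (4) analytically to complex $\lambda$ and $\mu$. Put $\theta=\arg\hbar=2\arg\lambda$. We use a narrow domain and a wide domain:

- **(N)** $0\le\gamma\le1$, $\ |\theta|\le\pi/3$, $\ \mu>0$.
- **(W)** $0<\gamma_0\le\gamma\le1$, $\ |\theta|\le\theta_1=(1+\alpha/2)\pi/2$, $\ \arg\mu=-\alpha\theta$.

The number $\alpha>0$ will be chosen small in terms of $\gamma_0$.

For functions of $\lambda$ on the segment $e^{i\theta/2}[0,\rho]$, with $\mu$ held fixed, set

$$\|f\|_\rho=\sum_{n\ge0}\frac{\rho^n}{n!^{3/2}}\sup|\partial_\lambda^nf| .$$

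By the Leibniz rule this norm is submultiplicative.

**Proposition.** There is $\rho\in(0,1)$, absolute in (N) and depending only on $\gamma_0$ in (W), with the following property. If $\epsilon^2|\mu|\le1/16$, $L^2|\mu|\ge64$ and $|\ell|\le1$, then the integral (4) does not vanish on the segment, and

$$\|w-\ell^2/2\|_\rho\le1/100 .$$

The symmetry $\psi\to-\bar\psi$ lets us assume $\theta\ge0$. We rescale lengths so that $1\le|\mu|<4$ and $\epsilon\le1/4$ is dyadic, and tile the torus by unit blocks $\square$. For a union of blocks $X$, let $|X|$ be the number of its blocks, and let $X^+$ be $X$ together with all touching blocks. Write $\|f\|_H^2=\int(|f|^2+|\nabla f|^2)$.

Constants $K,c$ may depend on $\gamma_0$ in (W), but never on $\epsilon$, $L$ or the sets of blocks. We use the standard lattice bounds, which follow from the heat kernel representation:

$$|C_\mu(x)|\le K\big(1+|\ln(|x|+\epsilon)|\big)e^{-c_0|x|},\qquad|\nabla^nC_\mu(x)|\le K_n(|x|+\epsilon)^{-n}e^{-c_0|x|}\quad(n\ge1),\tag6$$

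and $|C_\mu(0)-C_1(0)|\le K$.

### A. The contour

We need to switch the interactions on and off block by block. Let $\Omega$ be a union of blocks, and set $\mu(x)=\mu$ on $\Omega$ and $\mu(x)=1$ elsewhere. Let $p_3,p_4\in[0,1]$ be constant on blocks and zero outside $\Omega$. Let $\chi(x)\in[0,1]$ have slope at most 2 on each bond. We call these data *admissible* if

- $\chi=1$ wherever $p_4>0$, and
- $p_3=1$ at every site with $\chi>0$ and at its neighbors.

Set

$$U(\psi)=\tfrac12(\mu(x)-1)\psi^2+i\mu\gamma\lambda p_3\psi^3-\tfrac14\mu\lambda^2p_4\psi^4 .$$

For real $u$, with positive and negative parts $u_\pm\geq0$, the contour at the site $x$ is $\Gamma(u)=u-ik(u)$, where

$$k(u)=u_-\tan\tfrac\pi6+\kappa_0u_++\chi(x)(\kappa_1-\kappa_0)\big(u-|\lambda|^{-1}\big)_+ .\tag7$$

In (W) we take $\kappa_0=\tan(\frac\pi4-\alpha)$ and $\kappa_1=\tan(\frac\pi4-\frac\alpha8)$. In (N) we take $\kappa_0=\kappa_1=\tan(\frac\pi4-\frac1{20})$.

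**Lemma 1.** If $\alpha$ is small enough in terms of $\gamma_0$, then for admissible data and every real field $u$,

$$\tfrac12\|u\|_H^2-\tfrac12\|k\|_H^2+\operatorname{Re}\int U(\Gamma)\ \ge\ c\,\mathcal E(u),$$

where $\mathcal E(u)=\|u\|_H^2+\int\big(p_3\gamma|\lambda||u|^3+p_4|\lambda|^2u^4\big)$.

*Proof.* The left side is the real part of $\int[\frac12(\nabla\Gamma)^2+\frac12\Gamma^2+U(\Gamma)]$.

On each bond, $|\nabla k|\le\kappa_1|\nabla u|+|\nabla\chi|(\kappa_1-\kappa_0)(u-|\lambda|^{-1})_+$, with the last $u$ taken at an endpoint. The inequality $(\kappa_1a+b)^2\le\kappa_1a^2+b^2/(1-\kappa_1)$ then gives

$$\operatorname{Re}(\nabla\Gamma)^2\ge(1-\kappa_1)|\nabla u|^2-K_0\alpha u^2 .$$

Here $K_0$ is absolute. The last term occurs only in (W), and only at sites with $p_3=1$ and $|\lambda|u\ge1$.

Outside $\Omega$ the potential has real part $\frac12(u^2-k^2)\ge cu^2$. Inside $\Omega$, write $\arg\Gamma=-\frac\pi4+\sigma$ when $u>0$. The three terms have the following phases, with $\alpha=0$ in (N).

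| term | $u<0$ | $u>0$ |
|---|---|---|
| $\mu\Gamma^2$ | $\frac\pi3-\alpha\theta$ | $-\frac\pi2+2\sigma-\alpha\theta$ |
| $i\mu\lambda\Gamma^3$ | $(\frac12-\alpha)\theta$ | $-\frac\pi4+3\sigma+(\frac12-\alpha)\theta$ |
| $-\mu\lambda^2\Gamma^4$ | $-\frac\pi3+(1-\alpha)\theta$ | $4\sigma+(1-\alpha)\theta$ |

For $u<0$, and everywhere in (N), all phases lie in a compact subset of $(-\frac\pi2,\frac\pi2)$. This settles those cases.

It remains to treat $u>0$ in (W). There $\alpha/8\le\sigma\le\alpha$, $\theta<1.6$ and $(1-\alpha)\theta\le\frac\pi2-\frac{\pi\alpha}4$. The cosines of the three phases therefore obey these bounds:

- The cubic cosine is at least $1/2$.
- The quadratic cosine is at least $-2\alpha$. It is at least $\alpha/3$ when $\sigma=\alpha$, which holds if $\chi=0$ or $|\lambda|u\le1$.
- The quartic cosine is at least $-4\alpha$. It is at least $\alpha/10$ when $\sigma\le\alpha/6$, which by (7) holds if $\chi=1$ and $|\lambda|u\ge30$.

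If $p_3<1$, then $\chi=p_4=0$, there is no gradient error, and both remaining terms are positive.

If $p_3=1$, put $\varrho=|\lambda\Gamma|$. The real potential, less the gradient error and divided by $|\mu\Gamma^2|$, is at least

$$\begin{cases}\alpha/6+\gamma\varrho/2-\alpha\varrho^2,&|\lambda|u\le1,\\ \gamma\varrho/2-K_1\alpha,&1\le|\lambda|u\le30,\\ \gamma\varrho/2-K_1\alpha+\alpha p_4\varrho^2/40,&|\lambda|u\ge30,\end{cases}$$

with $K_1$ absolute. For $\alpha\ll\gamma_0$, each line exceeds $c(1+\gamma\varrho+p_4\varrho^2)$. ∎

On a fixed lattice, normal ordering and bounded displacements of the contour change the action by at most $\eta\mathcal E+\text{const}$, for any $\eta>0$. By Stokes' theorem we may therefore displace $\Gamma$ by a bounded amount, or vary $\chi$ through admissible values, without changing the integral.

For $\chi\equiv1$, the ends of $\Gamma$ stay inside the wedges of the quartic term as $\theta$ increases from 0. Thus $\Gamma$ represents the continuation of (4). Contours for different $|\lambda|$ are a bounded distance apart, so $\lambda$-derivatives may be computed on a fixed contour.

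### B. Removing the ultraviolet cutoff from the estimate

Define

$$A_{3,\square}=i\mu\gamma\int_\square:\psi^3:,\qquad A_{4,\square}=-\frac\mu4\int_\square:\psi^4:,\qquad C_\Omega=(-\nabla^2+\mu(x))^{-1}.$$

For disjoint $X,X'\subset\Omega$ put

$$F=\prod_{\square\subset X}A_{4,\square}\prod_{\square\subset X'}A_{3,\square}\;\exp\Big\{-\sum_\square\big(p_3\lambda A_{3,\square}+p_4\lambda^2A_{4,\square}\big)\Big\}.$$

**Lemma 2.** For admissible data, $|\lambda|\le1$ and any complex field $\zeta$,

$$\Big|\partial_\lambda^n\int_\Gamma\mathsf g_{C_\Omega}(\psi-\zeta)F\,d\psi\Big|\le K^nn!^{3/2}\exp\big(K|\Omega|+K\|\zeta\|_H^2\big).$$

We use the inequality of Maurey and Bobkov–Götze [13]. If $\xi$ is a standard Gaussian vector, $f$ is integrable, and $\Phi(\xi+a)-\frac12|a|^2\le f(\xi)$ for all $\xi$ and $a$, then

$$\mathbb E\,e^{\Phi}\le e^{\mathbb Ef}.\tag8$$

Estimating the interaction after such a shift follows the strategy of Barashkov and Gubinelli [14].

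*Proof.* **Coordinates.** Let $\mathcal Df=(f,\nabla f)$ and $T=C_1\mathcal D^*$. Then $TT^*=C_1$ and $\|T\xi\|_H\le|\xi|$. If $\xi$ is a three-component white noise, then $Y=T\xi$ is the free field of unit mass.

Expand $\xi$ in the orthonormal Haar basis $e_\nu$ of the blocks. The function $e_\nu$ lives on a square of side $2^{-j_\nu}$ and center $x_\nu$, at distance $d_\nu$ from $\Omega$. It has mean zero unless it is the constant function on a block. Hence (6) gives

$$|Te_\nu(x)|\le K(1+2^{j_\nu}|x-x_\nu|)^{-2}e^{-c|x-x_\nu|}.\tag9$$

Set $h_\nu=1+j_\nu+d_\nu$, and define the soft threshold

$$s(\xi)_\nu=\operatorname{sgn}(\xi_\nu)\,(|\xi_\nu|-h_\nu)_+ .$$

For each $h$, at most $K_h|\Omega|$ indices have $h_\nu\le h$.

**Deforming only the large coordinates.** Decompose $\xi=\mathcal DY+\xi^\perp$ orthogonally. At fixed $\xi^\perp$, use the contour

$$\psi=Y-ik(u),\qquad u=Ts(\xi).$$

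Since $\xi-s(\xi)$ is bounded on a fixed lattice, this contour is a bounded displacement of $\Gamma$.

Averaging over $\xi^\perp$ bounds our integral by $|\mathcal N|^{-1}\mathbb E\,e^\Phi$, where

$$e^\Phi=|\mathrm{Jac}|\;e^{\|k\|_H^2/2}\,\Big|\partial_\lambda^nF\cdot\exp\Big\{-\tfrac{\mu-1}2\int_\Omega:\psi^2:+\langle\psi-\tfrac12\zeta,C_\Omega^{-1}\zeta\rangle\Big\}\Big|.$$

The pairing is bilinear, and $\mathrm{Jac}$ is the Jacobian of $\xi\mapsto\xi-i\mathcal Dk$. The normalization is $\mathcal N=\mathbb E\exp(-\frac{\mu-1}2\int_\Omega:Y^2:)$. The bound $|\det_2(1+A)|\le e^{\|A\|_{HS}^2/2}$ gives $|\mathcal N|^{-1}\le e^{K|\Omega|}$.

**Bookkeeping.** We evaluate $\Phi$ at $\xi+a$, keeping $Y=T\xi$. Now

$$u=Ts(\xi+a),\qquad\psi=Y+z,\qquad z=\Gamma(u)+q,\qquad q=T\big(a-s(\xi+a)\big).$$

Let $E_i$ average over dyadic squares of side $2^{-i}$. Put $[f]_\square=\sum_{i\ge0}2^{-i/2}\|E_if\|_{L^8(\square)}$ and $Y_j={:}Y^j{:}$. Define

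$$\mathcal R=|\Omega|+\sum_\nu(1+j_\nu+\xi_\nu^4)\,1_{|\xi_\nu|>h_\nu/2}+\sum_{\square\subset\Omega}\sum_{j=1}^4[Y_j]_\square^8,$$

$$\mathcal M=|a|^2+\mathcal E(u)+\mathcal R .$$

By (6), $\mathbb E|E_iY_j(x)|^2\le K(1+i)^j$. Hypercontractivity and Gaussian tail bounds then give $\mathbb E\mathcal R\le K|\Omega|$.

Call a quantity *small* if, for every $\eta>0$, it is at most $\eta\mathcal M+K_\eta\mathcal R$.

**(i) Norms.** We have $|s(\xi+a)|\le|a|+|s(\xi)|$ and $|s(\xi)|^2\le\mathcal R$. Hence $\|u\|_H^2-|a|^2$ is small, and $\|z\|_H^2\le K\mathcal M$.

**(ii) The Jacobian.** It equals the minor of $1-i\mathcal D\,k'(u)\,T$ on the indices with $|\xi_\nu+a_\nu|>h_\nu$.

For a gradient component, $\mathcal D^*e_\nu$ is supported on at most three lattice segments and is bounded by $K2^{j_\nu}/\epsilon$. On such a segment $\epsilon\sum|f|\le K\|f\|_H$, and $|k'|\le1$. So row $\nu$ has norm at most $K2^{j_\nu}$. The same bound is immediate for the undifferentiated component.

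Hadamard's inequality gives

$$\ln|\mathrm{Jac}|\le K\sum_\nu(1+j_\nu)\Big[1_{|\xi_\nu|>h_\nu/2}+\min\big(1,4a_\nu^2/h_\nu^2\big)\Big].$$

This is small. Indeed $(1+j_\nu)/h_\nu^2\le1/h_\nu$, and only $K_h|\Omega|$ indices have $h_\nu\le h$.

**(iii) The remainder $q$.** The coefficients of $a-s(\xi+a)$ are bounded in modulus by $\min(|a_\nu|,2h_\nu)+|s(\xi)_\nu|$. By (9),

$$\sum_{j_\nu=j}|Te_\nu(x)|\le K(1+j),\qquad\int_\Omega|Te_\nu|\le K(1+j_\nu)4^{-j_\nu}e^{-cd_\nu}.$$

Hölder's inequality with weights $(1+j_\nu)^3$ yields

$$\int_\Omega q^4\le K\sum_\nu(1+j_\nu)^{10}\,4^{-j_\nu}e^{-cd_\nu}\Big[\min(|a_\nu|,2h_\nu)^4+s(\xi)_\nu^4\Big].$$

The prefactor times $h_\nu^2$ tends to zero as $h_\nu\to\infty$. So $\int_\Omega q^4$ is small, by the argument used in (ii).

**(iv) The interaction.** For $d\in\{2,3,4\}$ and $0\le l<d$ we claim

$$\Big|\int_\square fz^l\Big|\le K[f]_\square\Big(1+\int_\square|\nabla z|^2+\int_\square|z|^d\Big)^{7/8}.\tag{10}$$

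Write $f=E_0f+\sum_{i\ge1}(E_i-E_{i-1})f$. The first term satisfies (10) by Hölder's inequality. In the $i$th term we may replace $z^l$ by $z^l-(E_{i-1}z)^l$, whose modulus is at most

$$K|z-E_{i-1}z|^{1/2}\big(1+|z|+|E_{i-1}z|\big)^{d-3/2}.$$

Now apply Hölder's inequality with exponents $8,4,8/5$. The Poincaré inequality $\|z-E_{i-1}z\|_2\le K2^{-i}\|\nabla z\|_2$ and the relation $\frac85(d-\frac32)\le d$ give (10).

Expand ${:}(Y+z)^d{:}=\sum_j\binom djY_jz^{d-j}$, and apply (10) and Young's inequality to the terms with $j\ge1$. For the term $j=0$, use $|z^d-\Gamma^d|\le\eta|\Gamma|^d+K_\eta|q|^d$ and (iii). It follows that

$$\Big|\int:U(Y+z):-\int U(\Gamma)\Big|\quad\text{is small}.$$

The same estimates give $|\lambda|^2\sum_\square p_4|A_{4,\square}|\le K\mathcal M$.

**(v) Insertions and derivatives.** Let $Q_\square=1+\int_\square(|z|^2+|\nabla z|^2)+\sum_j[Y_j]_\square^8$. Then $\sum_{\square\subset\Omega}Q_\square\le K\mathcal M$.

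By (10) and the Sobolev inequality, $|A_{d,\square}|\le KQ_\square^{d/2}$. So the logarithm of the modulus of the products in $F$ is small. Moreover,

$$\sum|A_3|\le K\mathcal M^{3/2},\qquad\sum|A_4|\le K\mathcal M^2,\qquad|\lambda|\sum p_4|A_4|\le K\mathcal M^{3/2}.$$

The last bound is the geometric mean of the second one and the bound in (iv).

Moving $\lambda$ by $\eta\mathcal M^{-1/2}$ therefore changes the exponent in $F$ by at most $K\eta\mathcal M$. Cauchy's estimate and $(\eta\mathcal M)^n\le n!\,e^{\eta\mathcal M}$ give

$$|\partial_\lambda^nF|\le\eta^{-3n/2}\,n!^{3/2}\,e^{K\eta\mathcal M}\,|F| .$$

**Conclusion.** By Lemma 1 and (i), for a sufficiently small $c'>0$,

$$-\tfrac12|a|^2+\tfrac12\|k\|_H^2-\operatorname{Re}\int U(\Gamma)\le-c'\big(|a|^2+\mathcal E(u)\big)+\text{small}.$$

Also $|\langle z-\frac12\zeta,C_\Omega^{-1}\zeta\rangle|\le\eta\mathcal M+K_\eta\|\zeta\|_H^2$. Choosing $\eta\ll c'$, we obtain

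$$\Phi(\xi+a)-\tfrac12|a|^2\le K\mathcal R+\operatorname{Re}\langle Y,C_\Omega^{-1}\zeta\rangle+K\|\zeta\|_H^2+\ln\big(K^nn!^{3/2}\big).$$

The term linear in $Y$ has mean zero, so (8) proves the lemma. ∎

### C. Removing the volume from the estimate

We now prove the Proposition by a cluster expansion. The order in which the two vertices are expanded matters, because the bent contour needs the cubic term.

**Step 1: expanding the vertices.** Completing the square gives

$$e^{\mu L^2(w-\ell^2/2)}=\int_\Gamma\mathsf g_{C_\mu}(\psi-\ell)\prod_\square e^{-\lambda A_{3,\square}-\lambda^2A_{4,\square}}\,d\psi,\qquad\chi\equiv1 .$$

In each block write

$$e^{-\lambda^2A_4}=1-\lambda^2\int_0^1A_4\,e^{-p_4\lambda^2A_4}\,dp_4 .$$

Let $X$ be the union of the blocks where the second term is chosen. In each resulting term, lower $\chi$ linearly to $(1-2\operatorname{dist}(\cdot,X))_+$. Only then expand $e^{-\lambda A_3}$ in the same way on the blocks outside $X^+$, which produces a set $X'$. The data are admissible throughout.

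Each term is now $(-\lambda^2)^{|X|}(-\lambda)^{|X'|}$ times an average over $p_3,p_4$ of an integral of $F$. This $F$ depends only on the field in $\Lambda=X^+\cup X'$.

Outside $\Lambda$ we have $\chi=0$. There the contour can be flattened to the real axis, since the real part of the quadratic form stays positive as the slopes decrease. Integrating out those sites leaves $I(C_\mu)$, where

$$I(A)=\int_{\Gamma|_\Lambda}\mathsf g_{A|_\Lambda}(\psi-\ell)\,F\,d\psi .$$

**Step 2: weakening long bonds.** Choose a smooth partition of unity $\vartheta_\square$, with $\vartheta_\square$ supported in $\square^+$. Fix a large $R$. Call a pair of blocks *long* if their distance $d$ exceeds $R$, and *short* otherwise. Define

$$C^\tau=\sum_{\square,\square'\subset\Lambda^+}\tau_{\square\square'}\,\vartheta_\square C_\mu\vartheta_{\square'} .$$

Here $\tau$ is symmetric, $\tau=1$ on short pairs, and $\tau$ is complex with $|\tau|\le e^{c_0d/2}$ on long pairs. At $\tau\equiv1$ we recover $C_\mu$ on $\Lambda$.

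Let $\Omega$ consist of the blocks within distance $R+2$ of $\Lambda^+$, and let $\vartheta=\sum_{\square\subset\Lambda^+}\vartheta_\square$. On $\Lambda$ we have $C^\tau=C_\Omega+D$, where

$$D=\sum_{\rm long}(\tau_{\square\square'}-1)\,\vartheta_\square C_\mu\vartheta_{\square'}+\vartheta(C_\mu-C_\Omega)\vartheta .$$

We claim that the singular values $\delta_i$ of $C_1^{-1/2}DC_1^{-1/2}$ satisfy

$$\max_i\delta_i\le Ke^{-cR},\qquad\sum_i\delta_i\le K|\Lambda|.\tag{11}$$

For a long pair, $\vartheta_\square C_\mu\vartheta_{\square'}$ has a smooth kernel of bounded support. By (6) and a Fourier expansion on a box, its trace norm from $H^{-1}$ to $H^1$ is at most $Ke^{-c_0d}$. Summation and the Schur test give (11) for the first part of $D$.

For the second part, the resolvent identity gives $C_\mu-C_\Omega=C_\mu1_{\Omega^c}O1_{\Omega^c}C_\mu$, with $O$ bounded on $L^2$. By (6), the operator $\vartheta C_\mu1_{\Omega^c}:L^2\to H^1$ has norm at most $Ke^{-cR}$ and squared Hilbert–Schmidt norm at most $K|\Lambda|$. This proves (11).

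Since $D$ is complex symmetric, Takagi's factorization provides a field $\zeta_\omega$ with

$$\mathbb E\,\zeta_\omega\zeta_\omega^T=D,\qquad\|\zeta_\omega\|_H^2=\sum_i\delta_i\omega_i^2 ,$$

where $\zeta_\omega$ is complex and linear in independent real standard Gaussians $\omega_i$. For large $R$, Fourier transformation shows that $\mathbb E_\omega\mathsf g_{C_\Omega}(\psi-\zeta_\omega)=\mathsf g_{C_\Omega+D}(\psi)$, and likewise for the marginals on $\Lambda$. Therefore

$$I(C^\tau)=\mathbb E_\omega\int_\Gamma\mathsf g_{C_\Omega}(\psi-\ell\vartheta-\zeta_\omega)\,F\,d\psi .$$

Lemma 1 and (11) justify the interchange of integrals, uniformly in $\tau$. In particular, $I(C^\tau)$ is analytic in $\tau$.

The constant multiplying $\|\zeta\|_H^2$ in Lemma 2 does not depend on $R$. We may thus fix $R$ so large that the average of that bound over $\omega$ converges. Then

$$|\partial_\lambda^nI(C^\tau)|\le K^nn!^{3/2}e^{K_R|\Lambda|}.\tag{12}$$

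**Step 3: polymers.** For every long pair, write the value at $\tau=1$ as the value at $\tau=0$ plus a difference. By Cauchy's estimate, each difference contributes a factor of at most $2e^{-c_0d/2}$ to (12).

Join two blocks of $\Lambda^+$ if they form a short pair, or a long pair for which the difference was chosen. The covariance is block diagonal over the connected components, so the term factorizes. Thus $e^{\mu L^2(w-\ell^2/2)}$ is the partition function of a gas of connected polymers $\pi$, whose supports $\Lambda^+$ must be more than $R$ apart.

We have $\|\lambda\|_\rho\le2\rho$ and $|\Lambda^+|\le25(|X|+|X'|)$. For small $\rho$, a polymer on $n=|\Lambda^+|$ blocks therefore has activity

$$\|\mathsf z(\pi)\|_\rho\le\big(K_R\rho^{1/25}\big)^n\prod_{\text{chosen long pairs}}2e^{-c_0d/2}.$$

There are at most $3^n$ choices of $(X,X')$ for a given support. To sum over supports and bonds, select a spanning tree. The remaining long pairs contribute at most $e^{Kn}$. By Cayley's formula, the trees and supports containing a given block contribute at most $K_R^n$.

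Hence $\sum_{\pi\supset\square}\|\mathsf z(\pi)\|_\rho\,e^{n}$ tends to zero with $\rho$, uniformly in $\epsilon$ and $L$. When this sum is sufficiently small, the Kotecký–Preiss theorem [15] states that the cluster series for the logarithm converges absolutely and is bounded by $K_RL^2$ times the sum. The theorem applies with our norm in place of the modulus, because the norm is submultiplicative. Taking $\rho$ small proves the Proposition. ∎

## IV. Resummation and discussions

**The Legendre transform.** On the circle $|\ell|=1/2$, the Proposition and Cauchy's estimate give

$$\|\partial_\ell w-\ell\|_\rho\le1/50,\qquad\|\partial_\ell^2w-1\|_\rho\le2/25 .$$

By Rouché's theorem, $\partial_\ell w$ has exactly one zero inside the circle, and

$$v=-\frac1{2\pi i}\oint_{|\ell|=1/2}w\,\frac{\partial_\ell^2w}{\partial_\ell w}\,d\ell .\tag{13}$$

Expanding $1/\partial_\ell w$ in a geometric series shows that $\|v\|_\rho\le K$. Taylor's theorem now gives, for $f=w$ or $f=v$,

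$$\Big|f-\sum_{j<n}f_j\lambda^j\Big|\le K\rho^{-n}\sqrt{n!}\,|\lambda|^n .\tag{14}$$

On a fixed lattice, dominated convergence on $\Gamma$ as $\lambda\to0$ identifies the $f_j$ with the lattice Feynman coefficients. No diagram has a self-contraction, so by (6) these coefficients converge in the limit to the continuum ones.

The continuum coefficients are analytic in $\mu$ and invariant under real scaling. They are therefore **independent of $\mu$**. For $f=v$ the odd coefficients vanish, since a vacuum diagram has an even number of cubic vertices, and the even ones are the $v_n(\gamma)$.

**Proof of (b).** Take any sequence of lattices approaching the limit, with lattice values of $\gamma$ tending to some $\gamma>0$. Use units with $M=1$. Fix a small real $\hbar_1$, and let the mass vary with the coupling:

$$\mu=(\hbar/\hbar_1)^{-\alpha}.$$

This curve lies in (W). On each compact subset of the sector $0<|\lambda|<\rho$, $|\arg\lambda|<\theta_1/2$, the Proposition eventually applies. The functions $w$ are analytic there in $(\lambda,\ell)$ and uniformly bounded, so subsequences converge by Montel's theorem.

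Every subsequential limit obeys (14) with the same continuum coefficients. Optimizing over $n$ shows that two such limits differ by $O(e^{-c/|\lambda|^2})$. The sector has opening $\theta_1>\pi/2$ in $\lambda$, so the Phragmén–Lindelöf principle forces the difference to vanish.

The limit therefore exists and depends neither on the sequence nor on $\hbar_1$. At $\hbar=\hbar_1$ we have $\mu=1$, so on the real axis it is the limit of the original PT integral.

By (13), the same holds for $v$. Equation (14) then gives

$$\Big|v-\sum_{j<n}v_j(\gamma)\hbar^j\Big|\le K^{n+1}n!\,|\hbar|^n\qquad\text{for }|\arg\hbar|<\theta_1,\ |\hbar|<\rho^2 .$$

This sector contains a disc $\operatorname{Re}(1/\hbar)>y$. The Watson–Nevanlinna–Sokal theorem [16] states that analyticity and this bound in such a disc imply the continuation, growth bound and Laplace representation asserted in (b). The representation holds for all sufficiently large $\operatorname{Re}(1/\hbar)$. ∎

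**Proof of (a).** Let $\rho_N$ be the radius for (N), and set $y_0=\rho_N^{-2}$. For $\gamma>0$, the bound in (N) and Vitali's theorem extend the convergence just proved to

$$|\arg\hbar|<\pi/3,\qquad|\hbar|<1/y_0,\qquad|\ell|<1 .$$

The convergence is locally uniform. Together with (2) and (3), this gives $W$ for $B>0$.

For real parameters and imaginary $\ell$, PT symmetry makes the integral (4) real. It does not vanish as $\lambda$ increases from 0, so $w$ is real. The logarithms defined on overlapping discs in $J$ therefore agree.

At $B=0$, the functions $W_{\epsilon,L}$ are bounded on compact subsets of $|J|<M^2$ by (N). They converge near $J_B$ for small $B>0$, and hence on the whole disc by Vitali's theorem.

Uniqueness of the solution of $W'(J)=-iB$ follows from Rouché's theorem as above. PT symmetry then makes this solution imaginary and $V$ real. Since $W''\ne0$ there, the inverse function theorem gives analyticity in $B$. ∎

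**Proof of (c).** Let $\mathcal F(y)=v(1/y,\gamma)/y$. By (b), $\mathcal F$ is the Laplace transform of $\mathcal B_\gamma$ in a half plane $\operatorname{Re}y\ge y_1$, where we may take $y_1>1/\hbar$. By the proof of (a), $\mathcal F$ is also analytic and bounded for $|\arg y|<\pi/3$, $|y|>y_0$.

A Gaussian integration gives

$$\int_0^\infty e^{-\beta/\hbar-\delta\beta^2}\mathcal B_\gamma(\beta)\,d\beta=\frac1{i\sqrt{4\pi\delta}}\int_{\operatorname{Re}y=y_1}e^{(y-1/\hbar)^2/4\delta}\,\mathcal F(y)\,dy .$$

Deform the line into the two rays $1/\hbar+e^{\pm i\pi/3}[0,\infty)$. The region swept lies in the union of the half plane and the sector, and the Gaussian factor decays on the connecting arcs.

On the rays the kernel has total integral 1 and modulus $(4\pi\delta)^{-1/2}e^{-|y-1/\hbar|^2/8\delta}$. The right side therefore tends to $\mathcal F(1/\hbar)=\hbar v$ as $\delta\downarrow0$. This proves (5). ∎

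**Proof of (d).** We use the counting argument that goes back to Jaffe [17]. Connected quartic vacuum diagrams have no bridges, so they are all 1PI. Thus $-v_n(0)$ equals $(4^nn!)^{-1}$ times a sum of positive amplitudes, one for each connected pairing without self-contractions.

Each amplitude is at least $c^n$, as one sees by confining all vertices to a unit square. Joining legs 1 and 2 along one oriented Hamiltonian cycle, and legs 3 and 4 along another, gives $(n-1)!^2$ distinct pairings. Hence

$$-v_n(0)/n!\ge(c/4)^n/n^2\qquad(n\ge3).$$

So $\mathcal B_0$ has a finite radius of convergence and coefficients of one sign. Either that radius is zero, or Pringsheim's theorem places a singularity on the positive axis. ∎

**The vacuum at zero source.** Suppose $r(G)>y_0$. By (a), $V(0)$ is the limit of (5) as $B\downarrow0$. Analytic continuation and the inverse Legendre transform then determine $W$ near $J=0$. The diagrams thus fix the PT vacuum energy $-W(0)$ and the condensate $W'(0)$, including their exponentially small parts. In this range the theorem supplies a proved prescription in place of the conjecture of [3]: sum at $B>0$ first, and remove the background afterwards.

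**Weak and strong coupling.** Along the solution of (2), one finds $dE_1/dB=-B(M^2-2gB^2)$. Therefore $[V(-iB)-V(0)]/g$ depends on $G$ only through $r(G)$. Each large value of $r$ is attained at one small and one large $G$, so these two theories have the same effective potential up to a constant and a scale. This is the analogue of Chang's duality [18].

The stationary solution $b^2=-t/G$ studied in [2] lies on the other root of (2). There $t\le3G/(2e)$, so $\hbar\ge4\pi e/3$ at every $G$. Our theorem makes no assertion about expansions around that root.

## V. Conclusion

The third order approximation of [2] has been replaced by the all-order identity (5), which holds for the PT symmetric functional integral with both cutoffs removed. The loop expansion about $-iB$ is Borel summable for every $B>0$ and fails to be so at $B=0$. At weak and strong coupling, the value at $B=0$ follows by continuity.

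We have not computed $y_0$. The compact region $r(G)+3B^2\le y_0$, where the coupling is intermediate and the background is bounded, is not covered. Whether (5) extends through that region remains open.
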